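\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[local cohomology of ramified regular rings]{On local cohomology of ramified regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a regular local ring of mixed characteristic $p$, possibly ramified, and let $I$ be an ideal containing $p$. The modules $H^i_I(R)$ may have infinitely many associated primes. We prove that their supports are nevertheless closed, and that up to a submodule killed by a power of $p$ they are determined by local cohomology of an unramified ring. We deduce a criterion for their vanishing and attach to them numerical invariants which depend only on $R/I$.
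\end{abstract}

\maketitle

\section{Introduction}
Rings are assumed commutative and Noetherian, $p$ is a prime number, and $M[t]$ denotes the kernel of multiplication by $t$ on a module $M$. Let $I$ be an ideal of a regular local ring $R$. If $R$ contains a field or is unramified, the modules $H^i_I(R)$ have finitely many associated primes and finite Bass numbers \cite{HS,L1,L3}. The invariants $\lambda_{i,j}$ studied in \cite{L4} rest on this finiteness. Lyubeznik asked whether it holds for all regular rings \cite[3.7, 3.8]{L1}. Ma \cite{M1} has recently shown that both assertions fail for ramified regular local rings.

A module with finitely many associated primes has closed support. Huneke and Lyubeznik asked whether this weaker property always holds for local cohomology (see \cite{HKM}). It holds for hypersurfaces of characteristic $p$ \cite{HN,KZ}, but Bhatt and Ma \cite{BM} have found singular rings for which it fails. The following question remains.

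\begin{question}\label{question}
Is the support of $H^i_I(R)$ closed when $R$ is regular?
\end{question}

For a ramified regular local ring, the associated primes not containing $p$ are finite in number \cite{NB}, so the difficulty lies in the fiber over $p$. We answer the question for all ideals whose zero set lies in that fiber. This class of ideals already exhibits Ma's phenomenon (Example \ref{ma}).

\begin{theorem}\label{main}
Let $R$ be a regular local ring of mixed characteristic $p$, let $I$ be an ideal containing $p$ and let $i\geq0$. Then

(a) the support of $H^i_I(R)$ is closed;

(b) $H^i_I(R)$ has a submodule killed by a power of $p$ such that the quotient has finitely many associated primes.

Statement (a) also holds if $R$ is a regular ring of finite type over $\Z$ and $I$ contains a nonzero integer.
\end{theorem}

The proof reduces to the case where $R$ is complete with perfect residue field $k$. Let $W$ be the ring of Witt vectors of $k$ and let $n=\dim R$. Then
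$$R=S/gS,\qquad S=W[[x_1,\dots,x_n]],\qquad g=p-f,\qquad f\in(x_1,\dots,x_n).$$
If $J\subset S$ is the preimage of $I$, there are exact sequences
\begin{equation}\label{basic}
0\to H^i_J(S)/gH^i_J(S)\to H^i_I(R)\to H^{i+1}_J(S)[g]\to0.
\end{equation}
The right-hand term is well understood because $S$ is unramified. If $g$ were one of the variables, the left-hand term would vanish; this is a form of Kashiwara's lemma. For ramified $R$ it need not vanish, but we show that it is killed by a power of $p$. As usual, $\cd(R,I)$ is the largest $i$ with $H^i_I(R)\neq0$.

\begin{theorem}\label{compare}
In the above notation assume that $p\in I$.

(a) There is an integer $N$ such that multiplication by $g$ is surjective on $p^NH^i_J(S)$ for every $i$. In particular, $p^N$ kills the left-hand term of \eqref{basic}.

(b) $H^i_I(R)=0$ if and only if $H^{i+1}_J(S)=0$ and multiplication by $f$ is surjective on $H^i_J(S/pS)$.

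(c) $\cd(R,I)=\max\{\cd(S,J)-1,\ \cd(R/pR,I)\}$.
\end{theorem}

Thus, for these ideals, the vanishing problem over a ramified ring is reduced in every degree to the unramified case and to characteristic $p$. The criteria for ramified rings that we know of concern the two highest degrees: the Hartshorne--Lichtenbaum theorem \cite{Ha} and the second vanishing theorem, whose ramified case is due to Scheffelin \cite{Sch}. For lower degrees in the unramified case see \cite{M2}. The number $\dim S-\cd(S,J)$ depends only on $R/I$, whereas $\dim R-\cd(R,I)$ does not (Example \ref{reisner}).

Since Bass numbers may be infinite, the definition of $\lambda_{i,j}$, or of its unramified analogue \cite{NW}, does not carry over to ramified rings. Theorem \ref{compare} supplies a replacement. Recall the Hochster--Huneke graph $\Gamma_A$ of a local ring $A$ \cite{HH}. Its vertices are the minimal primes of maximal dimension, and two of them are adjacent when their sum has height one.

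\begin{theorem}\label{invariants}
Let $A$ be a complete local ring of characteristic $p$ and dimension $d$, with algebraically closed residue field. Write $A=R/I$, where $(R,\m)$ is any complete regular local ring of mixed characteristic, and let $n=\dim R$. After inverting $p$, the Matlis dual of $H^i_\m(H^{n-j}_I(R))$ becomes a finitely generated projective $R[1/p]$-module. Its rank $\rho_{i,j}(A)$ depends only on $A$, $i$ and $j$, and $\rho_{d,d}(A)$ is the number of connected components of $\Gamma_A$.
\end{theorem}

The last assertion corresponds to the theorem on $\lambda_{d,d}$ in \cite{L4}, which we use in the proof. That theorem was extended to all local rings containing a field in \cite{Z}.

We do not settle Question \ref{question} for arbitrary ideals. For them our method gives the conclusions of Theorem \ref{main} in each degree $i$ such that $H^{i-1}_I(R)[1/p]=0$ (Corollary \ref{general}).

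The new ingredient is Proposition \ref{growth}. It says that dividing an element of local cohomology by $p^r$ need only raise the power of $f$ that kills it by $r$ plus a constant. A lift of Frobenius replaces $p-f$ by $up-f^p$, with $u$ a unit, and this element can then be inverted by a geometric series. Using Frobenius to improve a radius of convergence is an idea that goes back to Dwork.

Section 2 contains the reductions and Section 3 the facts we need about Frobenius. Theorems \ref{main} and \ref{compare} are proven in Section 4, and Theorem \ref{invariants} in Section 5.

\section{Reduction to a hypersurface}
The purpose of this section is to replace $R$ by a ring of the following special form.

\begin{definition}\label{chart}
Let $k$ be a perfect field of characteristic $p$ with ring of Witt vectors $W$. Let $S$ be either $W[[x_1,\dots,x_n]]$ or the $p$-adic completion of an \'etale $W[x_1,\dots,x_n]$-algebra. Let $\varphi:S\to S$ be the lift of Frobenius which is the Witt vector Frobenius on $W$ and sends each $x_i$ to $x_i^p$. Let $g=p-f$ be a nonzerodivisor of $S$. We call $(S,g)$ a chart if
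$$\varphi(g)=up-f^p\quad\text{for a unit }u\in S.$$
\end{definition}

This is the condition that $g$ be distinguished in the sense of \cite{BS}. We shall not need the theory of prisms.

\begin{proposition}\label{charts}
(a) Every complete regular local ring $R$ with perfect residue field of characteristic $p$ has the form $S/gS$ with $S=W[[x_1,\dots,x_n]]$, $n=\dim R$, $g=p-f$ and $f\in(x_1,\dots,x_n)$. Every such pair $(S,g)$ is a chart.

(b) Let $R$ be a regular ring of finite type over $\Z$ and let $\m$ be a maximal ideal containing $p$. There exist a chart $(S,g)$ and a flat homomorphism $R\to S/gS$ such that $\Spec S/(p,g)\to\Spec R/pR$ is \'etale and has $\m$ in its image.
\end{proposition}

\emph{Proof.} Write $(x)$ for the ideal generated by the $x_i$. We first make an observation valid for both kinds of $S$. The ideal $(x)$ is stable under $\varphi$ and $S/(x)$ has no $p$-torsion. So for $f\in(x)$ we have $\varphi(f)-f^p=p\delta$ with $\delta\in(x)$, and
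\begin{equation}\label{delta}
\varphi(p-f)=(1-\delta)p-f^p.
\end{equation}

(a) Send the $x_i$ to a regular system of parameters of $R$. The resulting map $S\to R$ is surjective, and its kernel contains an element $g=p-f$ with $f\in(x)$. Since $S/gS$ is regular of dimension $n$, it equals $R$. The element $1-\delta$ in \eqref{delta} is a unit.

(b) Put $k=R/\m$ and $R'=R\otimes_\Z W$, and let $\m'$ be the kernel of $R'\to k$. Then $R'$ is flat over $R$ and $R'/pR'$ is \'etale over $R/pR$. Hence $R'_{\m'}$ is regular. Choose $x_1,\dots,x_n\in\m'$ forming a regular system of parameters of it.

The map $W[x_1,\dots,x_n]\to R'$ is unramified at $\m'$. After localizing $R'$ at an element outside $\m'$, it is therefore a quotient of an \'etale $W[x_1,\dots,x_n]$-algebra $S_0$ \cite[Tag 00UE]{St}. As in (a), the kernel is generated at $\m'$ by an element $g=p-f$ with $f\in(x)$. Localizing further, we may assume that $S_0$ is a domain and $R'=S_0/gS_0$.

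Let $S$ be the $p$-adic completion of $S_0$. The element $1-\delta$ of \eqref{delta} is a unit at $\m'$. It becomes a unit of $S$ once we invert in $S_0$ an element congruent to it modulo $p$. The ring $S/gS$ is the $p$-adic completion of $R'$, so it has the required properties. \qed

\medskip

Every regular local ring $(R,\m)$ has a faithfully flat extension $R'$ which is a complete regular local ring with maximal ideal $\m R'$ and algebraically closed residue field. Thus the next lemma reduces the local case of Theorem \ref{main} to Proposition \ref{charts}(a).

\begin{lemma}\label{descent}
Let $R\to R'$ be faithfully flat and let $H$ be an $R$-module. If $H'=H\otimes_RR'$ has property (a) or (b) of Theorem \ref{main}, then $H$ has the same property.
\end{lemma}

\emph{Proof.} The support of $H'$ is the preimage of the support of $H$, and a subset of $\Spec R$ with closed preimage is closed \cite[Tag 02JY]{St}. This gives (a). If $K'\subset H'$ is as in (b), put $K=H\cap K'$. Then $K$ is killed by a power of $p$ and $H/K$ embeds in $H'/K'$. The associated primes of $H'/K'$ over $R$ are the contractions of its associated primes over $R'$, so they are finite in number. \qed

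\medskip

We also record the standard comparison of two unramified presentations, as in \cite[Sec. 4]{L1} and \cite{NW}.

\begin{lemma}\label{variables}
Let $A$ be a complete local ring of characteristic $p$ with perfect residue field. Any two surjections onto $A$ from power series rings over $W$ are connected by a chain of the following steps and their inverses: replace $A=S/J$ by $A=S'/J'$, where $S'=S[[t]]$ and $J'=(J,t)$. For such a step, multiplication by $t$ on $H^{i+1}_{J'}(S')$ is surjective with kernel $H^i_J(S)$. In particular, $\dim S-\cd(S,J)$ depends only on $A$.
\end{lemma}

\emph{Proof.} Two surjections $W[[x]]\to A$ and $W[[x']]\to A$ combine to a surjection $W[[x,x']]\to A$. Choose $h_j$ in the maximal ideal of $W[[x]]$ with the same image as $x'_j$, and put $t_j=x'_j-h_j$. Then $W[[x,x']]$ is obtained from $W[[x]]$ by adjoining the $t_j$ one at a time, and symmetrically for $W[[x']]$. The remaining assertions follow from the isomorphism $H^{i+1}_{J'}(S')\cong H^i_J(S)\otimes_SH^1_{(t)}(S')$, where $H^1_{(t)}(S')=\bigoplus_{j>0}St^{-j}$. \qed

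\section{$F$-modules, $\varphi$-modules and the operator $\kappa$}
Here we collect the known results on which the proofs depend. Let $S$ and $\varphi$ be as in Definition \ref{chart} and put $\bar S=S/pS$. For each $e\geq1$ the ring $S$ is free over $\varphi^e(S)$, with basis the monomials $x^a$ with $0\leq a_i<p^e$. Hence the functor $\varphi^*M=S\otimes_{\varphi}M$ is exact and faithful.

\subsection{$\varphi$-modules.}\label{phi} A $\varphi$-module is an $S$-module $M$ with an additive map $\varphi:M\to M$ such that $\varphi(sy)=\varphi(s)\varphi(y)$ and the induced map $\varphi^*M\to M$ is bijective. These are unit modules in the terminology of \cite{EK}. Every $y\in M$ then has a unique expansion
\begin{equation}\label{expansion}
y=\sum_{0\leq a_i<p^e}x^a\varphi^e(y_a),\qquad y_a\in M.
\end{equation}
Kernels, images and cokernels of homomorphisms commuting with $\varphi$ are $\varphi$-modules. This applies to multiplication by powers of $p$. A $\varphi$-module killed by $p$ is the same thing as an $F$-module over $\bar S$ in the sense of \cite{L2}.

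\subsection{$F$-finite modules.}\label{finite} A root of an $F$-module $U$ is a finitely generated submodule $L$ such that
$$L\subset S\varphi(L)\qquad\text{and}\qquad U=\bigcup_eS\varphi^e(L).$$
The module $U$ is $F$-finite if it has a root. We use the following results from \cite[Sec. 2, 3.2]{L2}. The ring $\bar S$ is $F$-finite as an $F$-module. $F$-submodules, $F$-quotients and local cohomology modules of $F$-finite modules are $F$-finite. An $F$-finite module has finitely many associated primes and finite Bass numbers. Over our rings $\bar S$, it has finite length in the category of $F$-modules.

\subsection{Local cohomology.}\label{lc} Let $J\subset S$ be an ideal containing $p$. The ideals $J$ and $\varphi(J)S$ have the same radical. By flat base change, $H^i_J(M)$ is a $\varphi$-module for every $\varphi$-module $M$. Multiplication by $p$ on $S$ gives exact sequences of $F$-modules
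\begin{equation}\label{modp}
0\to H^i_J(S)/pH^i_J(S)\to H^i_J(\bar S)\to H^{i+1}_J(S)[p]\to0.
\end{equation}
So for $M=H^i_J(S)$, both $M[p]$ and $M/pM$ are $F$-finite.

\subsection{The operator $\kappa$.}\label{kappa} For $y$ in a $\varphi$-module, let $\kappa(y)$ be the coefficient $y_{(p-1,\dots,p-1)}$ in \eqref{expansion} with $e=1$. This is the Cartier operator. Its iterate $\kappa^e(y)$ is the coefficient $y_{(p^e-1,\dots,p^e-1)}$. The map $\kappa$ is additive and satisfies
\begin{equation}\label{cartier}
\kappa^e(\varphi^e(s)y)=s\,\kappa^e(y)\qquad(s\in S).
\end{equation}
The other coefficients for $e=1$ are $y_a=\kappa(x^{(p-1,\dots,p-1)-a}y)$. It follows that for any submodule $L$, the set $\kappa(L)$ is a submodule and $L\subset S\varphi(\kappa(L))$.

\subsection{Roots on which $\kappa$ is surjective.}\label{root} If $L$ is a root of $U$, then $\kappa(L)\subset L$, and $\kappa(L)$ is again a root by (\ref{kappa}). For a finitely generated $\bar S$-module $L$ with an additive endomorphism $\kappa$ satisfying \eqref{cartier}, the descending chain $\kappa^e(L)$ stabilizes \cite[13.1]{G}, \cite[2.14]{BB}. Therefore every $F$-finite module has a root $L$ with $\kappa(L)=L$. Over a complete local ring one may take the minimal root of \cite[3.5]{L2}.

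\subsection{The cokernel of multiplication by an element.}\label{coker} If $U$ is $F$-finite and $f\in S$, then $U/fU$ has closed support. This is the observation behind \cite{HN,KZ}, and we recall the argument. Let $L$ be a root and $P$ a prime. If $L_P\subset fU_P$, then $S\varphi^e(L)$ localizes into $f^{p^e}U_P$ for all $e$, so $U_P=fU_P$. Hence $U/fU$ has the same support as the finitely generated module $(L+fU)/fU$.

\section{Proof of Theorems \ref{main} and \ref{compare}}
Fix a chart $(S,g)$ and let $\fa=(p,f)$. We first show that a local cohomology module becomes $p$-divisible after multiplication by a power of $p$ (Lemma \ref{divisible}). We then estimate the powers of $\fa$ needed to kill the quotients of an element by powers of $p$ (Proposition \ref{growth}). From this we conclude that $g$ acts surjectively (Proposition \ref{surjective}).

\begin{lemma}\label{divisible}
Let $M$ be a $\varphi$-module in which every element is killed by a power of $p$, and assume $M[p]$ is $F$-finite. Then $p^NM=p^{N+1}M$ for $N\gg0$.
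\end{lemma}

\emph{Proof.} The $F$-submodules $M[p]\cap p^rM$ of $M[p]$ form a descending chain. By (\ref{finite}) it is constant for $r\geq N$, say. Let $y\in p^NM$ be killed by $p^b$, with $b\geq1$. Then $p^{b-1}y$ lies in $M[p]\cap p^{N+b-1}M=M[p]\cap p^{N+b}M$, so $p^{b-1}y=p^{N+b}z$ for some $z$. The element $y-p^{N+1}z$ of $p^NM$ is killed by $p^{b-1}$. By induction on $b$ we get $y\in p^{N+1}M$. \qed

\medskip

Modulo $p$, the map $\varphi^e\kappa^e$ is a differential operator. This is how one sees that a root generates an $F$-module under differential operators \cite{ABL}. We need to lift it modulo $p^r$ to an operator whose order does not grow with $r$. The map $\varphi^e\kappa^e$ itself does not have this property.

\begin{lemma}\label{operator}
Let $M$ be a $\varphi$-module killed by $p^r$, let $e\geq1$ and put $c=n(p^e-1)$. There is an additive map $P:M\to M$ such that

(i) $P(y)=\varphi^e\kappa^e(y)$ whenever $py=0$;

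(ii) if $\fa^ty=0$, then $\fa^{t+c}P(y)=0$.
\end{lemma}

\emph{Proof.} For $a,b\in\mathbb N^n$ write $\binom ab=\prod_i\binom{a_i}{b_i}$ and $|b|=\sum_i b_i$. We consider only those $b$ with all $b_i<p^e$. Choose $e'\geq e$ so large that, for every such $b$, the class of $\binom ab$ modulo $p^r$ depends only on $a$ modulo $p^{e'}$. Using the expansion \eqref{expansion} for $e'$, define additive maps $P_b$ by
$$P_b\bigl(x^a\varphi^{e'}(y)\bigr)=\binom ab x^{a-b}\varphi^{e'}(y)\qquad(0\leq a_i<p^{e'}),$$
where the right side is zero unless $a\geq b$. By the choice of $e'$, the same formula holds for all $a\in\mathbb N^n$.

Each $P_b$ commutes with multiplication by elements of $\varphi^{e'}(S)$. By Pascal's rule, $P_bx_i-x_iP_b=P_{b-\epsilon_i}$, where $\epsilon_i$ is the $i$-th unit vector and the right side is zero if $b_i=0$. The elements $s\in S$ such that
\begin{equation}\label{commutator}
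P_bs-sP_b\in\sum_{|b'|<|b|}S\,P_{b'}\qquad\text{for all }b
\end{equation}
form a subring. It contains $\varphi^{e'}(S)$ and the $x_i$, so it is all of $S$.

We claim that $\fa^ty=0$ implies $\fa^{t+|b|}P_b(y)=0$, and argue by induction on $t+|b|$. The case $t=0$ is trivial. For $s\in\fa$, formula \eqref{commutator} expresses $sP_b(y)$ as an $S$-linear combination of $P_b(sy)$ and of elements $P_{b'}(y)$ with $|b'|<|b|$. By induction all of these are killed by $\fa^{t+|b|-1}$. This proves the claim.

Let $P=P_b$ with $b=(p^e-1,\dots,p^e-1)$. Then (ii) is the claim. By Lucas' theorem, $\binom ab$ is $1$ modulo $p$ if $a\equiv b$ modulo $p^e$, and is $0$ modulo $p$ otherwise. On the other hand, $\varphi^e\kappa^e$ sends $x^a\varphi^{e'}(y)$ to $x^{a-b}\varphi^{e'}(y)$ in the first case and to zero in the second. The coefficients in the expansion of an element killed by $p$ are killed by $p$, so (i) follows. \qed

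\medskip

In the next proposition the essential point is that the coefficient of $r$ in the exponent $r+c$ is $1$ for every $y$.

\begin{proposition}\label{growth}
Let $Q$ be a $\varphi$-module such that $pQ=Q$, the module $Q[p]$ is $F$-finite, and every element of $Q$ is killed by a power of $\fa$. For each $y\in Q[p]$ there is an integer $c$ with the following property. For every $r\geq1$ there is $y'\in Q$ with
$$p^{r-1}y'=y\qquad\text{and}\qquad\fa^{r+c}y'=0.$$
\end{proposition}

\emph{Proof.} By (\ref{root}), $Q[p]$ has a root $L$ with $\kappa(L)=L$. We first prove the assertion for $y\in L$, with $c=0$.

Fix $r$. Dividing a finite set of generators of $L$ by $p^{r-1}$, we obtain a finitely generated submodule $L'\subset Q$ with $p^{r-1}L'=L$. It is killed by $p^r$, and by $f^{p^m}$ for some $m$. Since $\varphi^m(f)\equiv f^{p^m}$ modulo $p$, we have
$$\varphi^m(\fa^r)\subset(p,f^{p^m})^r\subset(p^r,f^{p^m}).$$
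So $\varphi^m(\fa^r)$ kills $L'$. By \eqref{cartier}, $\fa^r$ kills $\kappa^m(L')$. At the same time
$$p^{r-1}\kappa^m(L')=\kappa^m(L)=L.$$
Thus every element of $L$ is $p^{r-1}$ times an element killed by $\fa^r$.

Now let $y\in Q[p]$ be arbitrary. Then $y\in S\varphi^e(L)$ for some $e\geq1$. As $L=\kappa^e(L)$, we may write
$$y=\sum_js_j\,\varphi^e\kappa^e(l_j)\qquad(s_j\in S,\ l_j\in L).$$
Put $c=n(p^e-1)$. Given $r$, choose $l'_j$ with $p^{r-1}l'_j=l_j$ and $\fa^rl'_j=0$. Let $P$ be the map given by Lemma \ref{operator} for the $\varphi$-module $Q[p^r]$, and set $y'=\sum_js_jP(l'_j)$. By (i) of that lemma, $p^{r-1}y'=\sum_js_jP(l_j)=y$. By (ii), $\fa^{r+c}y'=0$. \qed

\begin{proposition}\label{surjective}
If $Q$ is as in Proposition \ref{growth}, then $gQ=Q$.
\end{proposition}

\emph{Proof.} Let $h=\varphi(g)=up-f^p$. We have
$$\varphi^*(Q/gQ)\cong\varphi^*Q/h\varphi^*Q\cong Q/hQ.$$
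As $\varphi^*$ is faithful, it is enough to show that $hQ=Q$.

Let $y\in Q[p]$ and let $c$ be as in Proposition \ref{growth}. Choose $r$ with $p(r-1)\geq r+c$, and take the corresponding $y'$. Then $f^{p(r-1)}y'=0$, and so
$$u^{r-1}y=\bigl((up)^{r-1}-(f^p)^{r-1}\bigr)y'\in hQ.$$
Hence $Q[p]\subset hQ$.

Now let $y\in Q$ be killed by $p^b$, with $b\geq1$. By the above, $p^{b-1}y=hz$ for some $z$. Since $pQ=Q$, we can write $z=p^{b-1}z'$. Then $y-hz'$ is killed by $p^{b-1}$, and $y\in hQ$ by induction on $b$. \qed

\begin{corollary}\label{key}
Let $J\subset S$ be an ideal containing $p$ and $g$, and put $M^i=H^i_J(S)$.

(a) There is $N$ such that $g$ acts surjectively on $p^NM^i$ for all $i$.

(b) $M^i[g]$ has finitely many associated primes.

(c) The support of $H^i_J(S/gS)$ is the closed set
$$\Supp M^{i+1}\ \cup\ \Supp M^i/(p,f)M^i.$$
\end{corollary}

\emph{Proof.} (a) Only finitely many $M^i$ are nonzero. By (\ref{lc}) and Lemma \ref{divisible}, there is $N$ such that each $Q=p^NM^i$ satisfies $pQ=Q$. The module $Q[p]$ is an $F$-submodule of $M^i[p]$, so it is $F$-finite. Since $\fa\subset J$, every element of $Q$ is killed by a power of $\fa$. Proposition \ref{surjective} applies.

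(b) Every element of $M^i$ is killed by a power of $p$ and by a power of $g$. So $M^i$, $M^i[g]$ and $M^i[p]$ have the same associated primes. The last of these modules is $F$-finite.

(c) We use the exact sequence \eqref{basic}, which holds for any chart. Its right-hand term has the same support as $M^{i+1}$, and this support is closed by the proof of (b). Its left-hand term $M^i/gM^i$ is killed by $p^N$, by (a). It therefore has the same support as its reduction modulo $p$, which is $M^i/(p,f)M^i$. That support is closed by (\ref{coker}), applied to the $F$-finite module $M^i/pM^i$. \qed

\medskip

\emph{Proof of Theorem \ref{main}.} In the local case, Lemma \ref{descent} and Proposition \ref{charts}(a) allow us to assume that $R=S/gS$ for a chart. Then (a) is Corollary \ref{key}(c). For (b) take the left-hand term of \eqref{basic} as the submodule, and apply Corollary \ref{key}(a) and (b).

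Suppose $R$ is of finite type over $\Z$ and $I$ contains a nonzero integer. Then $H^i_I(R)$ is the direct sum of the modules $H^i_{I+(p)}(R)$ over finitely many primes $p$, so we may assume $p\in I$. By Proposition \ref{charts}(b), $\Spec R/pR$ is covered by the images of \'etale maps $\Spec S/(p,g)\to\Spec R/pR$, with $R\to S/gS$ flat. The preimage of $\Supp H^i_I(R)$ under each of these maps is closed, by flat base change and Corollary \ref{key}(c). \'Etale maps are open, so the support is closed. \qed

\medskip

\emph{Proof of Theorem \ref{compare}.} Part (a) is Corollary \ref{key}(a). By Corollary \ref{key}(c), $H^i_I(R)$ vanishes if and only if $M^{i+1}=0$ and $f$ acts surjectively on $M^i/pM^i$. When $M^{i+1}=0$, the sequence \eqref{modp} identifies $M^i/pM^i$ with $H^i_J(\bar S)$. This proves (b).

For (c), the inequality $\cd(R,I)\geq\cd(R/pR,I)$ holds for any quotient ring, and $\cd(R,I)\geq\cd(S,J)-1$ follows from (b). Conversely, let $i$ exceed both $\cd(S,J)-1$ and $\cd(R/pR,I)$. Then $M^j=0$ for $j>i$, so $\cd(\bar S,J)\leq i$ by \eqref{modp}. Hence $H^i_J$ is right exact on $\bar S$-modules, and
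$$H^i_J(\bar S)/fH^i_J(\bar S)\cong H^i_I(R/pR)=0.$$
By (b), $H^i_I(R)=0$. \qed

\begin{corollary}\label{general}
Let $R$ be a regular local ring of mixed characteristic $p$ and let $I$ be any ideal. If $H^{i-1}_I(R)[1/p]=0$, then (a) and (b) of Theorem \ref{main} hold for $H^i_I(R)$.
\end{corollary}

\emph{Proof.} Under this hypothesis there is an exact sequence
$$0\to H^i_{I+(p)}(R)\to H^i_I(R)\to H^i_I(R)[1/p].$$
The last module has finitely many associated primes \cite{NB}, and hence so does the image of $H^i_I(R)$ in it. Apply Theorem \ref{main} to the first module. \qed

\medskip

Two examples show that Theorems \ref{main}(b) and \ref{compare}(a) cannot be improved by removing the power of $p$. Let $T=\Z_2[[x_1,\dots,x_6]]$, and let $\mathfrak b\subset T$ be the monomial ideal of the six-vertex triangulation of the real projective plane. By \cite{DSZ}, $\cd(T,\mathfrak b)=4$ and the nonzero module $H^4_{\mathfrak b}(T)$ is killed by $2$.

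\begin{example}\label{reisner}
Let $S=T[[z]]$, let $\mu$ be a monomial generator of $\mathfrak b$, and put $g=2-z\mu$. Take $R=S/gS$ and $I=\mathfrak bR$. Then $2\in I$ and $J=(2,\mathfrak b)S$. The exact sequence
$$H^{j-1}_{\mathfrak b}(S)[1/2]\to H^j_J(S)\to H^j_{\mathfrak b}(S)\to H^j_{\mathfrak b}(S)[1/2]$$
shows that $\cd(S,J)=4$. On the other hand $R/zR=T/2T$, and $H^4_{\mathfrak b}(T/2T)=H^4_{\mathfrak b}(T)\neq0$. Hence $\cd(R,I)=4$, and $H^4_I(R)=H^4_J(S)/gH^4_J(S)$ is nonzero. The regular local rings $S$ and $R$ both have mixed characteristic and both surject onto $R/I$, yet
$$\dim S-\cd(S,J)=4,\qquad\dim R-\cd(R,I)=3.$$
\end{example}

\begin{example}\label{ma}
This is the construction of \cite{M1}. Katzman \cite{K} found a polynomial $f\in(y_1,y_2)\Z[y_1,\dots,y_6]$ such that $H^2_{(y_1,y_2)}(\mathbb F_2[[y]]/(f))$ has infinitely many associated primes. Put $R=T[[y]]/(2-f)$ and $I=(\mathfrak b,y_1,y_2)R$. By right exactness of top local cohomology,
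$$H^6_I(R)\cong H^4_{\mathfrak b}(T)\otimes_{\mathbb F_2[[x]]}H^2_{(y_1,y_2)}\bigl(\mathbb F_2[[x,y]]/(f)\bigr).$$
This module inherits infinitely many associated primes from Katzman's example. Note that $2=f$ lies in $I$, so Theorem \ref{main} applies to it.
\end{example}

\section{Proof of Theorem \ref{invariants}}
Let $S=W[[x_1,\dots,x_n]]$, with maximal ideal $\m$, and let $E$ be the injective hull of its residue field. For an $S$-module $X$ write $X^\vee=\operatorname{Hom}_S(X,E)$ and $X^*=X^\vee[1/p]$. The functor $X\mapsto X^*$ is exact and vanishes on modules killed by a power of $p$. For a module over a quotient of $S$, the module $X^\vee$ is also its Matlis dual over that quotient. Let $J$ be a proper ideal containing $p$ and put $M^j=H^j_J(S)$.

\begin{lemma}\label{projective}
Let $X=H^i_\m(M^j)$. Then $X^\vee$ is a finitely generated $S$-module and $X^*$ is a projective $S[1/p]$-module.
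\end{lemma}

\emph{Proof.} Write $M=M^j$. By (\ref{finite}) and (\ref{lc}), the local cohomology modules of $M[p]$ and of $M/pM$ with support in $\m$ are Artinian. Multiplication by $p$ on $X$ factors as $X\to H^i_\m(pM)\to X$. The kernels of these two maps are quotients of $H^i_\m(M[p])$ and of $H^{i-1}_\m(M/pM)$ respectively. So $X[p]$ is Artinian, and $X$ has finite socle. Hence $X$ is Artinian and $X^\vee$ is finitely generated.

Both $X$ and $E=H^{n+1}_\m(S)$ are $\varphi$-modules, and $\varphi$ is finite and flat. Therefore $\varphi^*(X^\vee)\cong\operatorname{Hom}_S(\varphi^*X,\varphi^*E)\cong X^\vee$. Consequently each Fitting ideal $\mathfrak f$ of $X^\vee$ satisfies $\varphi(\mathfrak f)S=\mathfrak f$.

If $\mathfrak f\neq0$, write $\mathfrak f=p^s\mathfrak c$ with $\mathfrak c\not\subset pS$. The image of $\mathfrak c$ in $\bar S$ is a nonzero ideal equal to its own Frobenius power, so it is the unit ideal. Thus every Fitting ideal of $X^*$ is zero or the unit ideal, and $X^*$ is projective. \qed

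\begin{lemma}\label{restrict}
Let $t\in J$ be nonzero, and assume that every $M^j/tM^j$ is killed by a power of $p$. Then
$$H^i_\m\bigl(H^j_J(S/tS)\bigr)^*\cong H^i_\m(M^{j+1})^*\otimes_SS/tS.$$
\end{lemma}

\emph{Proof.} Write $M=M^{j+1}$. The maps $H^j_J(S/tS)\to M[t]$ and $tM\to M$ have kernels and cokernels killed by a power of $p$. So they induce isomorphisms on $H^i_\m(-)^*$ for all $i$. The sequence $0\to M[t]\to M\to tM\to0$ then gives an exact sequence
$$H^i_\m(M)^*\xrightarrow{t}H^i_\m(M)^*\to H^i_\m(M[t])^*\to H^{i-1}_\m(M)^*\xrightarrow{t}H^{i-1}_\m(M)^*.$$
The last map is injective by Lemma \ref{projective}. \qed

\medskip

Now write the ring $R$ of Theorem \ref{invariants} as $S/gS$, and let $J$ be the preimage of $I$. By Theorem \ref{compare}(a), Lemma \ref{restrict} applies with $t=g$. It shows that $H^i_\m(H^{n-j}_I(R))^*$ is a finitely generated projective $R[1/p]$-module. Its rank is the rank of $H^i_\m(H^{\dim S-j}_J(S))^*$ over $S[1/p]$. By Lemmas \ref{variables} and \ref{restrict}, the latter rank is the same for all presentations $A=S/J$. So $\rho_{i,j}(A)$ is well defined.

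It remains to compute $\rho_{d,d}(A)$. Let $h=n+1-d$ be the height of $J$. For each connected component of $\Gamma_A$, let $J_l\subset S$ be the intersection of the corresponding primes. Then $H^h_J(S)\cong\bigoplus_lH^h_{J_l}(S)$. This is the Mayer--Vietoris argument of \cite[2.1]{L4}, which uses only that local cohomology of $S$ vanishes below the height. We may thus assume that $A$ is equidimensional and $\Gamma_A$ is connected. Put $M=H^h_J(S)$ and $X=H^d_\m(M)$. We must show that $X^\vee$ has rank one.

The Hartshorne--Lichtenbaum theorem \cite{Ha} says that for a regular local ring $B$ and an ideal $\mathfrak c$ with $\dim B/\mathfrak c>0$, one has $H^{\dim B}_{\mathfrak c}(B)=0$. We apply it to the localizations of $S$ and $\bar S$. Since $A$ is equidimensional, we get
$$\dim\Supp H^j_J(S)\leq n-j\quad(j>h),\qquad\dim\Supp H^h_J(\bar S)\leq d-2.$$

Consider the spectral sequence $H^i_\m(H^j_J(S))\Rightarrow H^{i+j}_\m(S)$. By the first estimate, the only term of total degree $n+1$ that can be nonzero is $X$. Hence $E=H^{n+1}_\m(S)$ is a subquotient of $X$, and $X^\vee$ has rank at least one.

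By \eqref{modp}, $M[p]\cong H^{h-1}_J(\bar S)$, and $M/pM$ embeds in $H^h_J(\bar S)$. The second estimate gives $H^{d-1}_\m(M/pM)=0$, so $H^d_\m(pM)\to X$ is injective. Therefore $X[p]$ is a quotient of $H^d_\m(H^{h-1}_J(\bar S))$. By \cite[1.3, 2.2]{L4}, this last module is a direct sum of $\lambda_{d,d}(A)=1$ copies of the injective hull of the residue field of $\bar S$. Dually, $X^\vee/pX^\vee$ embeds in $\bar S$. Localizing at the prime $pS$, we see that $X^\vee$ has rank at most one. This completes the proof of Theorem \ref{invariants}. \qed

\begin{thebibliography}{99}

\bibitem{ABL} J. \`Alvarez Montaner, M. Blickle and G. Lyubeznik, {\it Generators of $D$-modules in positive characteristic}, Math. Res. Lett. {\bf 12} (2005), 459--473.

\bibitem{BM} B. Bhatt and L. Ma, {\it Local cohomology modules with nonclosed support}, preprint (2026), arXiv:2607.28096.

\bibitem{BS} B. Bhatt and P. Scholze, {\it Prisms and prismatic cohomology}, Ann. of Math. {\bf 196} (2022), 1135--1275.

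\bibitem{BB} M. Blickle and G. B\"ockle, {\it Cartier modules: finiteness results}, J. reine angew. Math. {\bf 661} (2011), 85--123.

\bibitem{DSZ} R. Datta, N. Switala and W. Zhang, {\it Annihilators of $\mathcal D$-modules in mixed characteristic}, Math. Res. Lett. {\bf 30} (2023), 721--732.

\bibitem{EK} M. Emerton and M. Kisin, The Riemann--Hilbert correspondence for unit $F$-crystals, Ast\'erisque {\bf 293} (2004).

\bibitem{G} O. Gabber, {\it Notes on some $t$-structures}, Geometric aspects of Dwork theory, Vol. II, de Gruyter, Berlin, 2004, 711--734.

\bibitem{Ha} R. Hartshorne, {\it Cohomological dimension of algebraic varieties}, Ann. of Math. {\bf 88} (1968), 403--450.

\bibitem{HH} M. Hochster and C. Huneke, {\it Indecomposable canonical modules and connectedness}, Contemp. Math. {\bf 159} (1994), 197--208.

\bibitem{HN} M. Hochster and L. N\'u\~nez-Betancourt, {\it Support of local cohomology modules over hypersurfaces and rings with FFRT}, Math. Res. Lett. {\bf 24} (2017), 401--420.

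\bibitem{HKM} C. Huneke, D. Katz and T. Marley, {\it On the support of local cohomology}, J. Algebra {\bf 322} (2009), 3194--3211.

\bibitem{HS} C. Huneke and R. Sharp, {\it Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc. {\bf 339} (1993), 765--779.

\bibitem{K} M. Katzman, {\it An example of an infinite set of associated primes of a local cohomology module}, J. Algebra {\bf 252} (2002), 161--166.

\bibitem{KZ} M. Katzman and W. Zhang, {\it The support of local cohomology modules}, Int. Math. Res. Not. (2018), no. 23, 7137--7155.

\bibitem{L1} G. Lyubeznik, {\it Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. {\bf 113} (1993), 41--55.

\bibitem{L2} G. Lyubeznik, {\it $F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. reine angew. Math. {\bf 491} (1997), 65--130.

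\bibitem{L3} G. Lyubeznik, {\it Finiteness properties of local cohomology modules for regular local rings of mixed characteristic: the unramified case}, Comm. Algebra {\bf 28} (2000), 5867--5882.

\bibitem{L4} G. Lyubeznik, {\it On some local cohomology invariants of local rings}, Math. Z. {\bf 254} (2006), 627--640.

\bibitem{M1} L. Ma, {\it Infinitely many associated primes of local cohomology modules of ramified regular local rings}, preprint (2026), arXiv:2604.10964.

\bibitem{M2} L. Ma, {\it Local cohomological dimension and depth in mixed characteristic}, preprint (2026), arXiv:2608.08092.

\bibitem{NB} L. N\'u\~nez-Betancourt, {\it On certain rings of differentiable type and finiteness properties of local cohomology}, J. Algebra {\bf 379} (2013), 1--10.

\bibitem{NW} L. N\'u\~nez-Betancourt and E. Witt, {\it Lyubeznik numbers in mixed characteristic}, Math. Res. Lett. {\bf 20} (2013), 1125--1143.

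\bibitem{Sch} A. Scheffelin, {\it The second vanishing theorem in ramified mixed characteristic}, preprint (2026), arXiv:2606.26867.

\bibitem{St} The Stacks Project, {\tt https://stacks.math.columbia.edu}.

\bibitem{Z} W. Zhang, {\it On the highest Lyubeznik number of a local ring}, Compos. Math. {\bf 143} (2007), 82--88.

\end{thebibliography}
\end{document}
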